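\documentclass[10pt]{article}
\usepackage[a4paper]{geometry}
\usepackage{lmodern}
\usepackage{amsmath,amsthm,amssymb}
\usepackage{enumitem}
\usepackage[breaklinks]{hyperref}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem*{remark}{Remark}

\newcommand{\M}{\mathcal{M}}
\newcommand{\tri}{\mathcal{T}}
\newcommand{\hg}{\mathfrak{g}}
\newcommand{\sphere}{\mathbb{S}}

\title{On the treewidth of non-Haken $3$-manifolds, without thin position}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Husz\'ar, Spreer and Wagner proved that a closed, orientable, irreducible, non-Haken $3$-manifold with a triangulation of treewidth (resp.\ pathwidth) $k$ has Heegaard genus at most $18(k+1)$ (resp.\ $4(3k+1)$). Together with examples of Agol, this shows that there are $3$-manifolds of arbitrarily large treewidth. Their proof rests on the theory of thin position for generalized Heegaard splittings.

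We give a short, self-contained proof that uses only compressions of surfaces and handle decompositions. It works directly on a tree decomposition, and it lowers both bounds to $3(k+1)$. The main tool is a two-sided form of Fox's re-embedding theorem, which we prove from scratch.
\end{abstract}

\section{Introduction}
\label{sec:intro}

Several hard problems about triangulated $3$-manifolds can be solved in polynomial time when the dual graph of the triangulation has bounded treewidth. Examples include detecting taut angle structures \cite{BS} and computing Turaev--Viro invariants \cite{BMS}; see also \cite{BD}. Since a manifold has infinitely many triangulations, one might hope that there is always one of small treewidth. Husz\'ar, Spreer and Wagner ruled this out.

\begin{theorem}[{\cite[Theorems 1 and 2]{HSW}}]
\label{thm:family}
For every $k$ there is a closed, orientable $3$-manifold none of whose triangulations has a dual graph of treewidth, or of pathwidth, at most $k$.
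\end{theorem}

Their main result, from which Theorem~\ref{thm:family} follows, bounds the Heegaard genus of a closed, orientable, irreducible, non-Haken $3$-manifold by $18(k+1)$ if it has a triangulation of treewidth at most $k$, and by $4(3k+1)$ if it has one of pathwidth at most $k$ \cite[Theorems 3 and 4]{HSW}. The purpose of this article is to give an elementary proof of the following stronger form.

\begin{theorem}
\label{thm:main}
Let $\M$ be a closed, connected, orientable, irreducible, non-Haken $3$-manifold. If $\M$ has a triangulation whose dual graph has treewidth at most $k$, then its Heegaard genus satisfies
\[
	\hg(\M) \leq 3(k+1).
\]
\end{theorem}

Agol \cite[Theorem 3.2]{Agol} showed that there are closed, orientable, irreducible, non-Haken $3$-manifolds of arbitrarily large Heegaard genus. As in \cite{HSW}, Theorem~\ref{thm:family} follows by choosing one of genus greater than $3(k+1)$. Agol's theorem plays no part in the proof of Theorem~\ref{thm:main}.

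\begin{remark}
Treewidth never exceeds pathwidth, and $3(k+1) \leq 4(3k+1)$ for all $k \geq 0$. So Theorem~\ref{thm:main} contains both bounds of \cite{HSW}. In the other direction, a closed, orientable $3$-manifold of Heegaard genus $\hg \geq 1$ has a triangulation of treewidth at most $4\hg-2$ \cite{HS19}, so only the constants can be improved.
\end{remark}

The proof in \cite{HSW} passes from treewidth to carving width by a theorem of Bienstock \cite{Bienstock}. It then builds a generalized Heegaard splitting along a binary tree and estimates the genera of its surfaces. Finally it appeals to thin position \cite{ST94,SSS}, which in turn depends on the work of Casson and Gordon \cite{CG}. The same machinery, with the same constants, underlies the later results of Husz\'ar and Spreer on JSJ decompositions \cite{HS23}. We know of no earlier proof of the genus bound that avoids it.

Our argument needs none of these tools. Say that a manifold \emph{fills to} $\M$ if $\M$ can be obtained from it by gluing handlebodies to its boundary. We show that whenever a surface cuts $\M$ into pieces, one piece fills to $\M$. We then walk down a tree decomposition, keeping a region that fills to $\M$ and replacing everything outside it by handlebodies. These handlebodies, together with the tetrahedra of the current bag, need only $3(k+1)$ one-handles. If $\hg(\M)$ is larger than this, then the part that fills to $\M$ must lie further down the tree, and the walk can never end.

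The statement about pieces (Theorem~\ref{thm:fox}) is a variant of Fox's re-embedding theorem \cite{Fox}. The closest earlier result is due to Scharlemann and Thompson \cite[Theorem~7]{ST05}: every compact, connected $3$-submanifold of a non-Haken manifold $\M$ fills to $\M$ or to $\sphere^3$. We need to know that the first alternative occurs for some piece, and we obtain this by treating all pieces at once. The re-embedding moves in our proof are taken from this earlier work. Nakamura \cite{Nakamura} also follows both sides of a surface through compressions, using the Haken--Casson--Gordon lemma. The walk down the tree is the cops-and-robber strategy of Seymour and Thomas \cite{SeTh}, and the submanifolds spanned by sets of tetrahedra are those of \cite[Section~6]{HSW}. What is new here is the use of re-embedding to bound the genus in terms of treewidth.

Section~\ref{sec:prelims} fixes terminology and proves three standard facts. Section~\ref{sec:fox} contains the re-embedding theorem, and Section~\ref{sec:tw} the proof of Theorem~\ref{thm:main}.

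\section{Preliminaries}
\label{sec:prelims}

As in \cite{HSW}, graphs have \emph{nodes} and \emph{arcs}, while triangulations have \emph{vertices} and \emph{edges}.

\subsection{Graphs and tree decompositions}

Let $G$ be a finite graph with node set $V$; loops and multiple arcs are allowed. We write $G[A]$ for the subgraph induced by $A \subseteq V$, and we identify a component of a graph with its set of nodes.

A \emph{tree decomposition} of $G$ is a finite tree with a \emph{bag} $B_t \subseteq V$ at each of its nodes $t$, subject to two conditions. The bags containing a given node of $G$ form a non-empty subtree, and adjacent nodes of $G$ share a bag. The \emph{treewidth} of $G$ is the least $k$ for which some tree decomposition has all bags of size at most $k+1$. The \emph{pathwidth} is defined in the same way, using only trees that are paths.

Choose a root of the tree, and let $V_t$ be the set of nodes of $G$ that occur only in bags at or below $t$. At the root we have $V_t = V$.

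\begin{lemma}
\label{lem:tree}
Let $A$ be a component of $G[V_t]$. Then
\begin{enumerate}[label=\textup{(\roman*)},nosep]
	\item every neighbor of $A$ outside $A$ belongs to $B_t$;
	\item every component of $G[A \setminus B_t]$ is a component of $G[V_c]$ for some child $c$ of $t$.
\end{enumerate}
\end{lemma}

\begin{proof}
(i) Such a neighbor shares a bag with a node of $A$, so it occurs at or below $t$. It is not in $V_t$, so it also occurs elsewhere. Hence it occurs in $B_t$.

(ii) The set $V_t \setminus B_t$ is the disjoint union of the sets $V_c$ over the children $c$ of $t$. Nodes from different sets $V_c$ share no bag, so they are not adjacent.
\end{proof}

\subsection{3-Manifolds and triangulations}

We work in the piecewise linear category. All surfaces and $3$-manifolds are compact and orientable, and they may be disconnected or empty. For a closed surface $S$, we write $g(S)$ for the sum of the genera of its components. We put $I=[0,1]$.

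\paragraph*{Compressions.} A \emph{compressing disk} for a closed surface $S$ in a $3$-manifold is an embedded disk $D$ such that $D \cap S = \partial D$ and $\partial D$ is \emph{essential}, i.e., bounds no disk in $S$. To \emph{compress} $S$ is to thicken $D$ to $D \times I$ and replace the annulus $\partial D \times I \subset S$ by the two disks $D \times \partial I$. This replaces one component of $S$ by one of genus one less, or by two of positive genus with the same total.

A closed $3$-manifold is \emph{irreducible} if every embedded $2$-sphere bounds a ball. It is then \emph{non-Haken} if every embedded closed, connected, orientable surface of positive genus has a compressing disk. From now on, $\M$ denotes a closed, connected, irreducible, non-Haken $3$-manifold.

\begin{lemma}
\label{lem:surfaces}
Let $S \subset \M$ be a closed surface. Then
\begin{enumerate}[label=\textup{(\roman*)},nosep]
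	\item every component of $S$ separates $\M$;
	\item $S$ has a compressing disk, unless all of its components are spheres.
\end{enumerate}
\end{lemma}

\begin{proof}
(i) Otherwise, take a connected non-separating surface in $\M$ of least genus. It is not a sphere, so it can be compressed. This preserves its non-zero class in $H_2(\M;\mathbb{Z}/2)$, and therefore leaves a non-separating component of smaller genus, a contradiction.

(ii) A component of positive genus has a compressing disk, which may cross the other components. Among all embedded disks transverse to $S$ and bounded by an essential curve of $S$, choose $D$ so that its interior meets $S$ in the fewest circles. None of these circles is essential in $S$, since it would bound a better disk inside $D$. If there are any circles, one of them thus bounds a disk $E \subset S$ whose interior misses $D$. Replacing the subdisk of $D$ bounded by $\partial E$ with a push-off of $E$ lowers the number of circles. So there are none.
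\end{proof}

\paragraph*{Handles and fillings.} An \emph{$i$-handle} is a ball $D^i \times D^{3-i}$ attached along $\partial D^i \times D^{3-i}$. We use two basic facts about handles \cite[Chapter 6]{RS}. The handles of a decomposition can be rearranged in order of increasing index. A $1$-handle followed by a $2$-handle that runs over it exactly once \emph{cancel}: attaching both does not change the manifold.

A \emph{handlebody} of genus $g \geq 0$ is a ball with $g$ one-handles attached. The \emph{Heegaard genus} $\hg(\M)$ is the least $g$ such that $\M$ is the union of two handlebodies of genus $g$ glued along their boundaries.

\begin{definition}
A \emph{filling} of a connected $3$-manifold $P$ is a closed manifold obtained by gluing a handlebody to each component of $\partial P$. We say that $P$ \emph{fills to} every manifold homeomorphic to one of its fillings. For any $3$-manifold $Y$, let $h(Y)$ be the least number of $1$-handles in a handle decomposition of $Y$.
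\end{definition}

A closed, connected manifold fills to itself. A disjoint union $H$ of handlebodies has $h(H) \leq g(\partial H)$.

\begin{lemma}
\label{lem:handles}
For every $3$-manifold $Y$,
\begin{enumerate}[label=\textup{(\roman*)},nosep]
	\item $g(\partial Y) \leq h(Y)$;
	\item if a component of $Y$ fills to $\M$, then $\hg(\M) \leq h(Y)$.
\end{enumerate}
\end{lemma}

\begin{proof}
Order an optimal decomposition by index. Its $0$- and $1$-handles form disjoint handlebodies of total genus at most $h(Y)$. Attaching a $2$- or $3$-handle does not raise the genus of the boundary, which gives (i). Gluing in a handlebody amounts to attaching $2$-handles and a $3$-handle. So in (ii), $\M$ arises from one handlebody of genus at most $h(Y)$ by attaching $2$- and $3$-handles. Read upside down, these are $1$- and $0$-handles, and they form the second handlebody.
\end{proof}

\paragraph*{Triangulations.} A \emph{triangulation} $\tri$ of $\M$ presents $\M$ as a finite set $V$ of tetrahedra with their triangles glued in pairs. Faces of one tetrahedron may be identified with each other. The \emph{dual graph} $\Gamma = \Gamma(\tri)$ has node set $V$ and an arc for each gluing.

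Thickening each $i$-dimensional face $\sigma$ of $\tri$ to an $i$-handle $N_\sigma$ gives the usual handle decomposition of $\M$. For $A \subseteq V$ we set
\[
	X(A) = \bigcup \{ N_\sigma : \text{every tetrahedron containing $\sigma$ belongs to $A$} \}.
\]
The remaining handles form a regular neighborhood of the union of the tetrahedra outside $A$, and $X(A)$ is the exterior of this neighborhood. In particular, $X(V) = \M$ and $X(\emptyset) = \emptyset$. Read upside down, $X(A)$ has a $0$-handle for each node of $\Gamma[A]$ and a $1$-handle for each arc. Its other handles have index $2$ or $3$, so they do not affect connectivity. Therefore
\begin{equation}
\label{eq:components}
	\text{the components of $X(A)$ are the manifolds $X(A')$, for $A'$ a component of $\Gamma[A]$.}
\end{equation}

\section{Re-embedding in non-Haken 3-manifolds}
\label{sec:fox}

This section does not involve triangulations. It is the only part of the proof that uses the assumption that $\M$ is irreducible and non-Haken.

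\begin{theorem}
\label{thm:fox}
Let $\M = Y \cup Z$, where $Y$ and $Z$ are $3$-submanifolds that meet exactly in their common boundary $S$. Call the components of $Y$ and of $Z$ the \emph{pieces}. Then one piece fills to $\M$, and all the others fill to $\sphere^3$.
\end{theorem}

\begin{proof}
We use induction on the sum of the squares of the genera of the components of $S$, which drops under compression. If the sum is zero, then $S$ is a possibly empty union of separating spheres, and $\M$ is the connected sum of the pieces filled with balls. As $\M$ is irreducible, one summand is $\M$ and the rest are $\sphere^3$.

Otherwise, Lemma~\ref{lem:surfaces}(ii) provides a compressing disk $D$ for $S$. By symmetry we may assume that $D$ lies in a component $P$ of $Y$. Let $Q$ be the component of $Z$ that contains $\partial D$. Compressing $S$ moves a block $D \times I$ from $Y$ to $Z$. It turns $P$ into $P' = \overline{P \setminus (D \times I)}$ and $Q$ into $Q' = Q \cup (D \times I)$, and leaves all other pieces alone. By induction we may fill the new pieces so that one gives $\M$ and the others give $\sphere^3$. It remains to turn these fillings into fillings of $Q$ and $P$.

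\medskip
\noindent
\emph{The piece $Q$.} In the filling of $Q'$, the block $D \times I$ meets the added handlebodies exactly in the two disks $D_0 = D \times \{0\}$ and $D_1 = D \times \{1\}$. It is thus a $1$-handle attached to them, and the union is again a collection of handlebodies. So the filling of $Q'$ is also a filling of $Q$.

\medskip
\noindent
\emph{The piece $P$, if $P'$ is connected.} We recover $P$ from $P'$ by attaching a $1$-handle at $D_0$ and $D_1$. These disks lie on the same component of $\partial P'$. Otherwise, the core of $D \times I$ and an arc in $P'$ would form a loop crossing a component of $\partial P'$ exactly once, contrary to Lemma~\ref{lem:surfaces}(i).

So in the filling of $P'$, both disks lie on one added handlebody $H$. Drill a boundary-parallel tube from $D_0$ to $D_1$ out of $H$, and add it to $P'$. What remains of $H$ is a handlebody of genus one more. The union of $P'$ and the tube is homeomorphic to $P$, since both are orientable and arise by attaching a $1$-handle at $D_0$ and $D_1$. So the filling of $P'$ is also a filling of $P$.

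\medskip
\noindent
\emph{The piece $P$, if $P'$ has two components $P_0 \supset D_0$ and $P_1 \supset D_1$.} In the filling of $P_i$, let $H_i$ be the added handlebody containing $D_i$. Push the interior of $D_i$ slightly into $H_i$ to get a disk $E_i$, and remove the ball between $D_i$ and $E_i$. Form the connected sum of the two fillings by joining the spheres $D_0 \cup E_0$ and $D_1 \cup E_1$ with a neck $(D \cup E) \times I$, where $D \cup E$ is a sphere made of two disks. The half $D \times I$ of the neck joins $P_0$ and $P_1$ to form $P$. The half $E \times I$ joins what remains of $H_0$ and $H_1$ into one handlebody. So the connected sum is a filling of $P$. It is $\M \,\#\, \sphere^3 \cong \M$ if $P_0$ or $P_1$ was the piece chosen to fill to $\M$, and $\sphere^3$ otherwise.

\medskip
In both cases one of the original pieces fills to $\M$ and the others fill to $\sphere^3$.
\end{proof}

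\section{An obstruction to small treewidth}
\label{sec:tw}

Fix a triangulation $\tri$ of $\M$, with dual graph $\Gamma$ and set of tetrahedra $V$. The next theorem describes one step of the walk outlined in the introduction.

\begin{theorem}
\label{thm:step}
Let $A \subseteq V$ be such that $\Gamma[A]$ is connected and $X(A)$ fills to $\M$. Let $B \subseteq V$ contain all neighbors of $A$ outside $A$. If $\hg(\M) > 3|B|$, then $X(A')$ fills to $\M$ for some component $A'$ of $\Gamma[A \setminus B]$.
\end{theorem}

\begin{proof}[Proof of Theorem~\ref{thm:main} assuming Theorem~\ref{thm:step}]
Take a rooted tree decomposition of $\Gamma$ with bags of size at most $k+1$, and suppose that $\hg(\M) > 3(k+1)$. Call a node $t$ of the tree \emph{good} if $X(A)$ fills to $\M$ for some component $A$ of $\Gamma[V_t]$. The root is good, since $X(V) = \M$. If $t$ is good, then by Lemma~\ref{lem:tree}(i) we can apply Theorem~\ref{thm:step} with $B = B_t$, and by Lemma~\ref{lem:tree}(ii) it follows that a child of $t$ is good. This is impossible in a finite tree.
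\end{proof}

To prove Theorem~\ref{thm:step} we need one count: each tetrahedron costs at most three $1$-handles, no matter what has been glued to the outside of $X(A)$.

\begin{lemma}
\label{lem:three}
Let $C \subseteq A \subseteq V$, and let $\M' = X(A) \cup W$ be a closed $3$-manifold obtained by gluing some $3$-manifold $W$ to $X(A)$ along their entire boundaries. Let $W'$ be the closure of $\M' \setminus X(A \setminus C)$. Then
\[
	h(W') \leq h(W) + 3|C|.
\]
\end{lemma}

\begin{proof}
By induction we may assume that $C$ consists of one tetrahedron $\Delta$. Let $K$ be the union of the tetrahedra outside $A$. Then $W'$ is the union of $W$ and the handles $N_\sigma$ of those faces $\sigma$ of $\Delta$ (including $\Delta$ itself) that are not in $K$. Both $W$ and the regular neighborhood of $K$ have boundary $\partial X(A)$. So these handles attach to $W$ just as they attach to that neighborhood, in any order in which each face comes after its own faces.

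Label the corners of $\Delta$ by $0,1,2,3$. Call a face \emph{present} if it lies in $K$ or its handle has been attached; such faces are always skipped. First attach the vertices and the edges $01$, $02$, $03$. This uses at most three $1$-handles. Next consider $ij = 12, 13, 23$ in turn. If the edge $ij$ is not yet present, attach it, followed by the triangle $0ij$. The edges $0i$ and $0j$ were already present, so $ij$ is not identified with either of them in $\tri$. Hence the new $2$-handle runs over the new $1$-handle exactly once, and the two cancel. After this only $2$- and $3$-handles remain.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:step}]
Put $C = B \setminus A$. Lemma~\ref{lem:three}, applied to $C \subseteq V$ with $W = \emptyset$, shows that the closure of $\M \setminus X(V \setminus C)$ can be built with at most $3|C|$ one-handles. By Lemma~\ref{lem:handles}(i), its boundary $\partial X(V \setminus C)$ has genus at most $3|C|$. Since $C$ contains all neighbors of $A$ outside $A$, the set $A$ is a component of $\Gamma[V \setminus C]$. By \eqref{eq:components}, $X(A)$ is a component of $X(V \setminus C)$, and so
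\[
	g(\partial X(A)) \leq 3|B \setminus A|.
\]

By assumption there is a filling $\M' = X(A) \cup H$ homeomorphic to $\M$. Here $H$ is a disjoint union of handlebodies, so $h(H) \leq g(\partial X(A))$. Let $Z = X(A \setminus B)$, and let $Y$ be the closure of $\M' \setminus Z$. Lemma~\ref{lem:three}, applied to $B \cap A \subseteq A$ with $W = H$, gives
\[
	h(Y) \leq 3|B \setminus A| + 3|B \cap A| = 3|B| < \hg(\M).
\]
By Lemma~\ref{lem:handles}(ii), no component of $Y$ fills to $\M$. Theorem~\ref{thm:fox}, applied to $\M' = Y \cup Z$, now shows that a component of $Z$ does. By \eqref{eq:components}, this component is $X(A')$ for a component $A'$ of $\Gamma[A \setminus B]$.
\end{proof}

\end{document}
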